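\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Trinomials and cyclic algebras]{Trinomials and cyclic algebras over fields without roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1983 Merkurjev proved that the $p$-torsion in the Brauer group of a field $F$ is generated by cyclic algebras of degree $p$ whenever $[F(\mu_p):F]\leq 3$. We prove the same statement when $[F(\mu_p):F]$ is $4$ or $6$, for every prime $p$ and with no further hypothesis on $F$, and we deduce the Brumer--Rosen conjecture in these cases. The proof rests on a relation in Milnor $K$-theory satisfied by the roots of trinomials over a quadratic extension.
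\end{abstract}

\maketitle

\parskip=8pt plus 2pt minus 2pt

\section{Introduction}

\subsection{Motivation}

Let $p$ be a prime and let $F$ be a field with $\chr(F)\neq p$. The simplest way to write down an element of order $p$ in the Brauer group $\Br(F)$ is to form a cyclic algebra from a cyclic extension of degree $p$ and an element of $F^\times$. If $F$ contains the group $\mu_p$ of $p$th roots of unity, the theorem of Merkurjev and Suslin \cite{MS} says that these algebras generate the $p$-torsion subgroup ${}_p\Br(F)$. Whether they do so for every field is a long-standing problem, whose history is recounted in \cite{ABGV}.

A conjecture of Brumer and Rosen \cite{BR} from 1968 is closely tied to this problem. For odd $p$ it predicts that the $p$-primary part $\Br(F)\{p\}$ is either zero or contains a copy of $\Q_p/\Z_p$. In particular, it predicts that a finite Brauer group is a $2$-group.

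Both problems are governed by the degree $d$ of $L=F(\mu_p)$ over $F$. The group $L^\times/L^{\times p}$ is the direct sum of eigenspaces $V_i$, indexed by $i\in\Z/d\Z$, where $\Gal(L/F)$ acts on $V_i$ through the $i$th power of the cyclotomic character. The Merkurjev--Suslin theorem identifies ${}_p\Br(F)$ with the sum of the cup products $V_i\cup V_{1-i}$, and the cyclic algebras account for the term $V_0\cup V_1$. When $d\leq 2$ there is no other term. In general one has to show that the other terms contribute nothing new.

Merkurjev \cite{Merkurjev} did this for $d=3$, and he proved the Brumer--Rosen conjecture for $d\leq 3$. He also showed that, whatever the value of $d$, the group ${}_p\Br(F)$ is generated by algebras of degree $p$. Vishne \cite{Vishne} made a systematic study of the eigenspaces and their products. The prime $p=5$ was settled by Matzri \cite{Matzri}, who proved that dihedral algebras of degree $5$ are cyclic. Very recently Belmans and Van den Bergh \cite{BV} have shown that all division algebras of degree $5$ are cyclic. These last two results concern a single prime. For general $p$, we know of no published improvement on Merkurjev's condition $d\leq 3$.

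The condition $d\leq 3$ comes from a lemma in the style of Bass and Tate \cite{BT}: in an extension $L/F$ of degree at most $3$, the group $K_2(L)$ is generated by symbols with one entry in $F$. This lemma is false in degree $4$ (see Example \ref{ex:sharp}, and see \cite{Becher} for what survives in arbitrary degree). We will show that, for extensions of degree $4$ or $6$ with a quadratic subextension, it fails only by torsion of exponent dividing $6$. This settles both problems for $d=4$ and $d=6$, uniformly in $p$. We do not settle them for $d=5$ or $d\geq 7$.

\subsection{Statement of main results}

We write $K_n(L)$ for the Milnor $K$-groups of a field $L$, with additive notation. Thus $K_2(L)$ is generated by bimultiplicative symbols $\{u,v\}$, where $u,v\in L^\times$, subject to $\{u,1-u\}=0$. We will use the standard consequences $\{u,-u\}=0$ and $\{u,v\}=-\{v,u\}$. For an extension $L/F$ we put
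$$D(L/F)=\big\langle \{f,u\} : f\in F^\times,\ u\in L^\times\big\rangle\subseteq K_2(L).$$

For $f\in F^\times$ we denote by $(f)\in H^1(F,\mu_p)$ the Kummer class of $f$. We identify $H^2(F,\mu_p)$ with ${}_p\Br(F)$. The classes of cyclic algebras of degree $p$ are then the cup products $\chi\cup(f)$ with $\chi\in H^1(F,\Z/p\Z)$ and $f\in F^\times$. Milnor $K$-theory enters through the following result.

\begin{proposition}[\cite{MS} for $n=2$, and Rost--Voevodsky \cite{Voevodsky} in general]\label{prop:norm.residue}
If $\chr(L)\neq p$, then for each $n\geq 1$ the rule $\{u_1,\dots,u_n\}\mapsto (u_1)\cup\dots\cup(u_n)$ defines an isomorphism $K_n(L)/pK_n(L)\to H^n(L,\mu_p^{\otimes n})$.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{th:Brauer}
Let $p$ be a prime, and let $F$ be a field with $\chr(F)\neq p$ and $[F(\mu_p):F]\in\{4,6\}$. Then:
\begin{enumerate}
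\item the group ${}_p\Br(F)$ is generated by the classes of cyclic algebras of degree $p$;
\item more generally, for every $n\geq 1$ the group $H^{n+1}(F,\mu_p^{\otimes n})$ is generated by the classes $\chi\cup(f_1)\cup\dots\cup(f_n)$ with $\chi\in H^1(F,\Z/p\Z)$ and $f_1,\dots,f_n\in F^\times$;
\item the group $\Br(F)\{p\}$ is either zero or contains a copy of $\Q_p/\Z_p$.
\end{enumerate}
\end{theorem}

We derive it from a statement about $K_2$ which involves no roots of unity and no Galois hypothesis, and which holds in every characteristic.

\begin{theorem}\label{th:K2}
Let $F\subseteq E\subseteq L$ be fields with $[E:F]=2$ and $[L:E]=r$, where $r\in\{2,3\}$. Then
$$r(r-1)\,K_2(L)\subseteq D(L/F).$$
\end{theorem}

The lemma of Bass--Tate and Merkurjev moves one entry of each symbol from $L$ down to $E$. It cannot be applied a second time, because the other entry still lies in $L$. The passage from $E$ to $F$ is instead supplied by the next result, which is the new ingredient of the paper.

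\begin{proposition}\label{prop:trinomial}
Let $F\subseteq E\subseteq L$ be fields with $[E:F]=2$. Suppose that $w\in L^\times$ satisfies
$$w^r+aw+b=0$$
for some $r\geq 2$, $a\in E$ and $b\in E^\times$. Then $r(r-1)\{w,x\}\in D(L/F)$ for every $x\in E^\times$.
\end{proposition}

\subsection{Outline of paper}

Section \ref{sec:symbols} contains the proofs of Proposition \ref{prop:trinomial} and Theorem \ref{th:K2}, which use only linear algebra and the Steinberg relation. In section \ref{sec:Brauer} we pass to Galois cohomology and prove Theorem \ref{th:Brauer}. Section \ref{sec:examples} gives examples. It also records a class of arithmetic fields for which the Brumer--Rosen conjecture holds with no restriction on $d$.

\section{Symbols and trinomials}\label{sec:symbols}

Throughout this section $L/F$ is a field extension, and $\equiv$ denotes congruence modulo $D(L/F)$. We begin with the classical lemma mentioned in the introduction, and we include its proof.

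\begin{lemma}[cf.\ \cite{BT}, \cite{Merkurjev}]\label{le:classical}
Let $u\in L^\times$.
\begin{enumerate}
\item If $\alpha,\beta\in F$ and $\alpha u+\beta\neq 0$, then $\{u,\alpha u+\beta\}\equiv 0$.
\item If $u$ and $v$ are nonzero elements of a subextension of $L/F$ of degree at most $3$, then $\{u,v\}\equiv 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha=0$, the symbol in (1) has an entry in $F$. If $\beta=0$, it equals $\{u,-\alpha\}+\{u,-u\}=\{u,-\alpha\}$. In the remaining case we may multiply each entry by an element of $F^\times$ to get
$$\{u,\alpha u+\beta\}\equiv\{-\alpha u/\beta,\ 1+\alpha u/\beta\}=0.$$

For (2) we may assume that $u\notin F$. The four elements $1,u,v,uv$ are linearly dependent over $F$, so
$$(\alpha u+\beta)v=\gamma u+\delta$$
for some $\alpha,\beta,\gamma,\delta\in F$ which are not all zero. Since $1$ and $u$ are linearly independent, at least one side of this equation is nonzero, and hence both are. By (1) we get $\{u,v\}=\{u,\gamma u+\delta\}-\{u,\alpha u+\beta\}\equiv 0$.
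\end{proof}

The proof of Proposition \ref{prop:trinomial} has two steps. First we pair a root of a trinomial with the constant term of that trinomial. Then we rescale the root by $x$, which produces another trinomial, and compare the two relations.

\begin{proof}[Proof of Proposition \ref{prop:trinomial}]
We claim that any $w$, $a$ and $b$ as in the statement satisfy
\begin{equation}\label{eq:constant.term}
(r-1)\{w,b\}\equiv 0.
\end{equation}
This is clear if $w$ or $b$ lies in $F$, so suppose that neither does. Then $1$ and $b$ form a basis of $E$ over $F$, and we can write $a=\alpha+\beta b$ with $\alpha,\beta\in F$. The trinomial equation becomes
$$w(w^{r-1}+\alpha)+b(\beta w+1)=0.$$
Since $w\notin F$ we have $\beta w+1\neq 0$. Therefore $w^{r-1}+\alpha\neq 0$ as well, and
\begin{equation}\label{eq:factor.b}
b=\frac{-w\,(w^{r-1}+\alpha)}{\beta w+1}.
\end{equation}
Using $\{w,-w\}=0$, we find that
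$$(r-1)\{w,b\}=\{w^{r-1},\,w^{r-1}+\alpha\}-(r-1)\{w,\,\beta w+1\}.$$
Both symbols on the right lie in $D(L/F)$ by Lemma \ref{le:classical}(1). This proves the claim.

Now let $x\in E^\times$. The element $xw$ satisfies
$$(xw)^r+ax^{r-1}(xw)+bx^r=0,$$
which is again a trinomial equation over $E$ with nonzero constant term. Applying \eqref{eq:constant.term} to this equation gives
$$0\equiv(r-1)\{xw,\,bx^r\}=(r-1)\{x,\,bx^r\}+(r-1)\{w,b\}+r(r-1)\{w,x\}.$$
The first term on the right has both entries in $E$, so it lies in $D(L/F)$ by Lemma \ref{le:classical}(2). The second lies in $D(L/F)$ by \eqref{eq:constant.term}. Hence so does the third.
\end{proof}

To apply the proposition we need a sufficient supply of roots of trinomials.

\begin{lemma}\label{le:generation}
Suppose that $[L:E]=r\in\{2,3\}$. Then $L^\times$ is generated by elements $w$ which satisfy an equation $w^r+aw+b=0$ with $a\in E$ and $b\in E^\times$.
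\end{lemma}

\begin{proof}
Each $w\in L^\times$ is a root of its characteristic polynomial over $E$, whose constant term $(-1)^rN_{L/E}(w)$ is nonzero. When $r=2$ this polynomial always has the required shape.

When $r=3$ it has the required shape whenever $w$ lies in $W=\ker(\Tr_{L/E})$. Let $u\in L^\times$. The $E$-subspaces $W$ and $uW$ of $L$ each have dimension at least $2$, and $L$ has dimension $3$, so they have a nonzero element in common. Hence $u=w_1/w_2$ for some nonzero $w_1,w_2\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K2}]
Lemma \ref{le:classical}(2), applied with $E$ as the base field, shows that $K_2(L)$ is generated by the symbols $\{w,x\}$ with $w\in L^\times$ and $x\in E^\times$. Since these symbols are multiplicative in $w$, we may restrict $w$ to the generators from Lemma \ref{le:generation}. For each of them we have $r(r-1)\{w,x\}\in D(L/F)$ by Proposition \ref{prop:trinomial}.
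\end{proof}

\begin{corollary}\label{cor:Kn}
Let $F\subseteq E\subseteq L$ and $r$ be as in Theorem \ref{th:K2}, and let $p$ be a prime which does not divide $r(r-1)$. Then for each $n\geq 0$ the group $K_{n+1}(L)/pK_{n+1}(L)$ is generated by the symbols $\{u,f_1,\dots,f_n\}$ with $u\in L^\times$ and $f_1,\dots,f_n\in F^\times$.
\end{corollary}

\begin{proof}
There is nothing to prove when $n=0$, so let $n\geq 1$. Theorem \ref{th:K2} gives $K_2(L)=D(L/F)+pK_2(L)$. Applying this to the last two entries of a symbol, we see that $K_{n+1}(L)$ is generated modulo $p$ by products $\xi\cdot\{f\}$ with $\xi\in K_n(L)$ and $f\in F^\times$. The result follows by induction on $n$.
\end{proof}

\section{Cyclic algebras and divisible subgroups}\label{sec:Brauer}

The route from Corollary \ref{cor:Kn} to the Brauer group is the one Merkurjev took in \cite{Merkurjev} for $d\leq 3$. We give the details for completeness. The standard facts that we use about cyclic algebras and corestriction can be found in \cite{GS}.

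\begin{proof}[Proof of Theorem \ref{th:Brauer}, parts (1) and (2)]
Let $L=F(\mu_p)$ and $d=[L:F]$. Since $d$ divides $p-1$, we have $p\geq 5$. The extension $L/F$ is cyclic of degree $4$ or $6$, so it has a quadratic subextension $E/F$ with $[L:E]\in\{2,3\}$. Thus Corollary \ref{cor:Kn} applies.

By Proposition \ref{prop:norm.residue}, the group $H^{n+1}(L,\mu_p^{\otimes(n+1)})$ is therefore generated by the classes $(u)\cup(f_1)\cup\dots\cup(f_n)$ with $u\in L^\times$ and $f_i\in F^\times$. Over $L$ the Galois modules $\mu_p$ and $\Z/p\Z$ are isomorphic. Applying such an isomorphism to the first tensor factor, we see that $H^{n+1}(L,\mu_p^{\otimes n})$ is generated by the classes
$$\psi\cup(f_1)\cup\dots\cup(f_n),\qquad \psi\in H^1(L,\Z/p\Z),\quad f_i\in F^\times.$$

Restriction to $L$ followed by corestriction is multiplication by $d$, which is prime to $p$. Hence
$$\cor_{L/F}:H^{n+1}(L,\mu_p^{\otimes n})\longrightarrow H^{n+1}(F,\mu_p^{\otimes n})$$
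is surjective. Because the $f_i$ lie in $F$, the projection formula gives
$$\cor_{L/F}\big(\psi\cup(f_1)\cup\dots\cup(f_n)\big)=\cor_{L/F}(\psi)\cup(f_1)\cup\dots\cup(f_n),$$
where $\cor_{L/F}(\psi)\in H^1(F,\Z/p\Z)$. This proves (2), and (1) is the case $n=1$.
\end{proof}

Part (3) of Theorem \ref{th:Brauer} follows from part (1) and the next proposition.

\begin{proposition}[cf.\ \cite{Merkurjev}]\label{prop:divisible}
Let $p$ be an odd prime and let $\chr(F)\neq p$. If ${}_p\Br(F)$ is generated by the classes of cyclic algebras of degree $p$, then $\Br(F)\{p\}$ is either zero or contains a copy of $\Q_p/\Z_p$.
\end{proposition}

\begin{proof}
For a field $M$, write $X(M)=H^1(M,\Q_p/\Z_p)$. For $\chi\in X(M)$ and $f\in M^\times$, write $(\chi,f)\in\Br(M)\{p\}$ for the class of the associated cyclic algebra. This pairing is bilinear, and $(\chi,f)=0$ if and only if $f$ is a norm from the cyclic extension cut out by $\chi$.

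The group $\Gal(F(\mu_{p^\infty})/F)$ is a closed subgroup of $\Z_p^\times$. Since $p$ is odd, it is the product of a finite group of order prime to $p$ and a group which is trivial or isomorphic to $\Z_p$. Let $F_\infty$ be the fixed field of the first factor, so that $F_\infty(\mu_p)=F(\mu_{p^\infty})$. Let $Y\subseteq X(F)$ be the character group of $\Gal(F_\infty/F)$. It is zero or isomorphic to $\Q_p/\Z_p$.

For each $f\in F^\times$, the subgroup $(Y,f)$ of $\Br(F)\{p\}$ is a quotient of $Y$. If one of these subgroups is nonzero, then it is isomorphic to $\Q_p/\Z_p$ and we are done. So assume that they all vanish. Then every element of $F^\times$ is a norm from every finite subextension of $F_\infty/F$. We will show that in this case $\Br(F)\{p\}$ is divisible, which suffices.

Fix $m\geq 1$, and choose a finite subextension $F'$ of $F_\infty/F$ such that $L'=F'(\mu_p)$ contains $\mu_{p^{m+1}}$. Let $\chi\in X(F)$ have order $p$, and let $f\in F^\times$. By Kummer theory we have $\chi_{L'}\in p^mX(L')$. Taking the corestriction to $F'$, and using that $[L':F']$ is prime to $p$, we obtain $\chi_{F'}=p^m\psi$ for some $\psi\in X(F')$. Write $f=N_{F'/F}(f')$. Then
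$$(\chi,f)=\cor_{F'/F}(\chi_{F'},f')=p^m\cor_{F'/F}(\psi,f').$$
By our hypothesis, it follows that ${}_p\Br(F)\subseteq p^m\Br(F)\{p\}$ for every $m$.

Finally, let $A\in\Br(F)\{p\}$ have order $p^m>1$. We can write $p^{m-1}A=p^mB$ with $B\in\Br(F)\{p\}$, and then $A-pB$ has order at most $p^{m-1}$. By induction on $m$ we conclude that $A\in p\Br(F)\{p\}$.
\end{proof}

\section{Some examples and a complement}\label{sec:examples}

We first show that Theorem \ref{th:K2} is sharp in degree $4$. We then describe some fields to which Theorem \ref{th:Brauer} applies, and we make the underlying identity explicit.

\begin{example}\label{ex:sharp}
Let $F=\mathbb{C}((s))((t))$ and $L=F(\sqrt{s},\sqrt{t})$. Let $\nu:L^\times\to\Z^2$ be the usual valuation of rank $2$, normalized so that $\nu(\sqrt{s})$ and $\nu(\sqrt{t})$ are the standard basis vectors. For $u\neq 0,1$, either $\nu(u)=0$ or $\nu(1-u)\in\{0,\nu(u)\}$. Hence $\{u,v\}\mapsto\det(\nu(u),\nu(v))$ defines a homomorphism $K_2(L)\to\Z$. It is even on $D(L/F)$, because $\nu(F^\times)=2\Z^2$, and it sends $\{\sqrt{s},\sqrt{t}\}$ to $1$. So $K_2(L)/D(L/F)$ is nonzero, and by Theorem \ref{th:K2} its exponent is exactly $2$.
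\end{example}

\begin{example}\label{ex:fields}
Together with Merkurjev's theorem, Theorem \ref{th:Brauer} settles both problems whenever $d$ divides $4$ or $6$. This condition passes from a field to all of its extensions.

For $p=13$, it holds for every field of characteristic $0$ which contains $\sqrt{13}$ or the cubic subfield of $\Q(\mu_{13})$. The only case left at this prime is $d=12$.

If $F$ contains the finite field $\mathbb{F}_q$, then the condition holds for every odd prime $p$ dividing $(q^4-1)(q^6-1)$. For instance, both problems now have a positive answer at $p=13$ for all fields of characteristic $5$, and at $p=37$ and $p=61$ for all fields of characteristic $11$.
\end{example}

\begin{example}\label{ex:explicit}
Let $r=2$, and keep the notation from the proof of Proposition \ref{prop:trinomial}. If $w,b\notin F$ and $\alpha\beta\neq 0$, then \eqref{eq:factor.b} and the Steinberg relation give the exact identity
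$$\{w,b\}=\{w,\alpha\}+\{-\alpha,\,1+w/\alpha\}+\{-\beta,\,1+\beta w\}$$
in $K_2(L)$. For general $x$ the same formula applies to the pair $(xw,bx^2)$, and
$$2\{w,x\}=\{xw,bx^2\}-\{w,b\}-\{x,bx^2\}.$$
Every other step in section \ref{sec:symbols} amounts to solving linear equations. Thus, once a Brauer class has been written as a sum of symbols over $F(\mu_p)$, the cyclic algebras in Theorem \ref{th:Brauer} can be computed by rational operations.
\end{example}

We close with a complement which is independent of section \ref{sec:symbols}. For fields of small arithmetic dimension, the Brumer--Rosen conjecture can be deduced for all $d$ from the following Hasse principle of Kato \cite{Kato}; see Jannsen \cite{Jannsen} for a treatment which includes global function fields. If $k$ is a global field with $\chr(k)\neq p$, and $M$ is a finite separable extension of $k(t)$, then restriction defines an injective map
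\begin{equation}\label{eq:Kato}
H^3(M,\mu_p^{\otimes 2})\longrightarrow\bigoplus_v H^3\big(M\otimes_{k(t)}k_v(t),\ \mu_p^{\otimes 2}\big),
\end{equation}
where $v$ runs over the places of $k$.

\begin{proposition}\label{prop:global}
Let $k$ be a global field, let $p\neq\chr(k)$ be an odd prime, and let $F$ be any algebraic extension of $k(t)$. Then $\Br(F)\{p\}$ is either zero or contains a copy of $\Q_p/\Z_p$.
\end{proposition}

\begin{proof}
Purely inseparable extensions do not change $\Br(F)\{p\}$, so we may assume that $F/k(t)$ is separable. By class field theory $\Br(k)\{p\}$ is divisible, so we may also assume that its image in $\Br(F)$ is zero. We will show that $H^3(F(\mu_p),\mu_p^{\otimes 2})=0$. Since $[F(\mu_p):F]$ is prime to $p$, this gives $H^3(F,\mu_p)=0$. The Kummer sequence then shows that $\Br(F)$ is $p$-divisible, as required.

Any class in $H^3(F(\mu_p),\mu_p^{\otimes 2})$ comes from some $z\in H^3(M,\mu_p^{\otimes 2})$, where $M\subseteq F(\mu_p)$ is finite over $k(t)$ and contains $\mu_p$. The class $z$ is nonzero over only finitely many of the fields which occur as factors of the algebras $M\otimes_{k(t)}k_v(t)$. Let $N$ be one of these fields. The corresponding place $v$ is nonarchimedean, because $p$ is odd. Let $\kappa$ be the constant field of $N$ over $k_v$, and let $\kappa_s$ be its separable closure.

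The $p$-cohomological dimensions of $\kappa$ and $N\kappa_s$ are at most $2$ and $1$, respectively. The Hochschild--Serre spectral sequence therefore gives
$$H^3(N,\mu_p^{\otimes 2})\simeq H^2\big(\kappa,\ \mu_p\otimes H^1(N\kappa_s,\mu_p)\big).$$
The functor $H^2(\kappa,-)$ is right exact on $p$-torsion modules. The module $H^1(N\kappa_s,\mu_p)$ is a quotient of a direct sum of permutation modules, one for each Galois orbit in $(N\kappa_s)^\times$. By Shapiro's lemma, $z_N$ is thus a finite sum of classes
$$\cor_{N\kappa'/N}\big(B\cup(u)\big),$$
with $\kappa'/\kappa$ finite separable, $B\in{}_p\Br(\kappa')$ and $u\in(N\kappa')^\times$.

The maps $\Br(k)\{p\}\to\Br(k_v)\{p\}\to\Br(\kappa')\{p\}$ are surjective by class field theory, so each $B$ comes from $\Br(k)\{p\}$. Letting $N$ vary, we obtain finitely many classes in $\Br(k)\{p\}$. They are all split by $F$, and hence by some finite extension $M'$ of $M$ inside $F(\mu_p)$. Since corestriction commutes with base change, $z_{M'}$ vanishes over $M'\otimes_{k(t)}k_v(t)$ for every $v$. The injectivity of \eqref{eq:Kato} for $M'$ now gives $z_{M'}=0$.
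\end{proof}

\end{document}
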